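\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent {\bf Proof.}\ }{\qed\par\vskip 4mm\par}

\def\Quote{\texttt{QUOTE}}
\def\Margin{\texttt{MARGIN}}
\def\SP{\mathcal{SP}}
\def\one{\mathbf{1}}
\newcommand{\norm}[1]{{\Vert#1\Vert}}

\allowdisplaybreaks

\begin{document}

\title{\bf The exact trade-off between anarchy and stability\\in mechanisms for unrelated machine scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A scheduling mechanism assigns jobs to selfish unrelated machines and pays the machines for their work. Ideally, every equilibrium of the resulting game has acceptable makespan and some equilibrium is nearly optimal. Filos-Ratsikas, Giannakopoulos, and Lazos determined how far these goals are compatible for anonymous mechanisms that treat each job separately, but their bounds for general mechanisms are far apart. We find the exact trade-off. With $m$ machines, a deterministic mechanism can have price of anarchy at most $\alpha$ and price of stability at most $\beta$ if and only if $\alpha\geq m$ and $1/\beta+(m-1)/\alpha\leq 1$. In particular, a constant price of stability needs only a linear price of anarchy, where a quadratic one was known. We give a class of mechanisms that is optimal for every monotone norm of the machine loads. We also give a simple polynomial-time auction (mechanism \Margin) that is optimal for the makespan for every $\alpha>m$.
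\end{abstract}

\section{Introduction}\label{sec:intro}
We study a scheduling setting in which the machines are the selfish players. A machine incurs a cost for the time it works and has to be paid for it. The designer of the system does not know the processing times. She announces a {\em mechanism}, which collects a message from every machine, assigns the jobs, and decides the payments.

The machines are {\em unrelated}. There are $m$ of them, and job $u$ takes an arbitrary time $w_{u,j}\geq 0$ on machine $j$. The {\em load} of a machine is the total time of the jobs it receives, and its {\em utility} is its payment minus its load. The designer wants a small {\em makespan}, that is, a small maximum load.

A mechanism and an instance together define a game among the machines. We look at its {\em pure Nash equilibria} ({\em equilibria}, for short), the profiles of messages from which no machine can profitably deviate. A mechanism has {\em price of anarchy} at most $\alpha$ if, on every instance, all equilibria have makespan within a factor $\alpha$ of the optimum. It has {\em price of stability} at most $\beta$ if, on every instance, some equilibrium is within a factor $\beta$. The first measure protects the designer when the machines coordinate badly. The second tells what she can get when they follow a recommendation. We would like both to be small for the same mechanism.

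The model is due to Nisan and Ronen \cite{NR01}, who considered truthful mechanisms. They showed that selling each job in a second-price auction approximates the makespan within a factor of $m$. Christodoulou et al.~\cite{CKK23} proved that no deterministic truthful mechanism does better.

Filos-Ratsikas et al.~\cite{FGL22} dropped truthfulness and asked which combinations of price of anarchy and price of stability are possible. They proved that the price of anarchy of any mechanism is at least $m$, and that price of anarchy $\alpha$ forces price of stability at least $1+(m-1)/\alpha$. On the positive side, they introduced the mechanisms $\SP_\gamma$. These give each job to its lowest bidder, who is paid the smaller of the second-lowest bid and $\gamma$ times its own bid. The price of anarchy of $\SP_\gamma$ is $1+(m-1)\gamma$ and its price of stability is $1+(m-1)/\gamma$. They showed that this is optimal among anonymous {\em task-independent} mechanisms, which handle each job without regard to the others.

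For unrestricted mechanisms, the question remained open. With price of anarchy $O(m)$, the best price of stability could be anywhere between a constant and $\Theta(m)$. With constant price of stability, the best price of anarchy could be anywhere between $\Theta(m)$ and $\Theta(m^2)$. We are not aware of later progress on this gap. Table \ref{tab} lists the known bounds together with ours.

\begin{table}[h!]
\centering
\caption{The price of stability of mechanisms with price of anarchy $\alpha\geq m$ for the makespan.}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l l l l l}
\hline
Result & General $\alpha$ & $\alpha=m$ & $\alpha=2m$ & Reference\\
\hline\hline
Upper bound ($\SP_\gamma$) & $1+\frac{(m-1)^2}{\alpha-1}$ & $m$ & $\approx m/2$ & \cite{FGL22}\\
\hline
Lower bound (all mechanisms) & $1+\frac{m-1}{\alpha}$ & $2-\frac1m$ & $\frac32-\frac1{2m}$ & \cite{FGL22}\\
\hline
Upper and lower bound & $1+\frac{m-1}{\alpha-m+1}$ & $m$ & $2-\frac{2}{m+1}$ & this paper\\
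\hline
\end{tabular}
\label{tab}
\end{table}

Related questions have been studied in other models. Ramaswamy et al.~\cite{RPM19} consider the trade-off between the two measures in covering games, and Giannakopoulos et al.~\cite{GKK16} study the equilibria of scheduling mechanisms without payments. Closest to us in technique is the work of Caragiannis and Fanelli \cite{CF16} on coordination mechanisms, where the players are the jobs. They first choose a potential and then derive the mechanism from its increments. Their potential for a machine with load $L$ is $\frac{d}{d+1}L^{d+1}+\frac{1}{d+1}\sum_u w_{u,j}^{d+1}$, a blend of an aggregate term and a term that is additive over the jobs. It stays close to the aggregate term, so its minimizer is a good equilibrium. Its increments are also bounded from both sides, which controls all other equilibria.

We carry this idea over to selfish machines and determine the trade-off exactly. Our blend is
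\begin{equation}\label{eq:blend}
(\alpha-m)\cdot\max_j L_j+\sum_j L_j,
\end{equation}
where $L_j$ is the load of machine $j$. We prove that price of anarchy $\alpha$ and price of stability $\beta$ are achievable together if and only if
\[
\alpha\geq m\qquad\mbox{and}\qquad \frac1\beta+\frac{m-1}{\alpha}\leq 1.
\]
Neither of the earlier bounds was tight for $m\geq 3$ and $\alpha>m$. Insisting on the optimal price of anarchy $m$ forces price of stability $m$, while doubling the price of anarchy brings the price of stability below $2$.

We obtain the upper bound in two ways. The mechanisms of the class \Quote\ turn the minimizer of the potential into an equilibrium, and they give the exact trade-off for every monotone norm of the loads. They use devices from implementation theory: a player's prices are set by a neighbour, as in Walker's mechanism \cite{W81}, and unwanted profiles are ruled out by a variant of Maskin's integer game \cite{M99}. For the makespan and $\alpha>m$, mechanism \Margin\ achieves the same bounds without such devices. It is a polynomial-time auction that differs from $\SP_\gamma$ only in that the bidders announce a separate reserve ratio for each machine, subject to a bound on the sum of the ratios. The admissible announcements correspond to the slopes of (\ref{eq:blend}). In both mechanisms, a message contains more than one number per job. Lemma \ref{lem:format} shows that they can nevertheless be written in the message format of \cite{FGL22}.

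Section \ref{sec:prelim} collects definitions and basic facts. In Section \ref{sec:broad}, we define and analyze the class \Quote. Mechanism \Margin\ and its equilibria are described in Section \ref{sec:margin}, and its price of anarchy and stability are bounded in Section \ref{sec:anal}. Section \ref{sec:lower} contains the lower bound and the resulting characterization.

\section{Definitions and preliminaries}\label{sec:prelim}
There are $m\geq 2$ machines and $n\geq 1$ jobs. The letters $i,j,k,\ell$ stand for machines and $u$ stands for a job. An {\em instance} is a matrix $w$ of finite non-negative processing times. An {\em assignment} $N=(N_1,\ldots,N_m)$ partitions the jobs among the machines. We write $L_j(N_j)=\sum_{u\in N_j}w_{u,j}$ for the load of machine $j$ and $L(N)$ for the vector of loads. When the loads are computed from another matrix $q$, we write $L^q_j(N_j)$ and $L^q(N)$.

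For each $n$, a mechanism specifies a set of messages for every machine, and it maps each profile of messages deterministically to an assignment and to non-negative payments. As in \cite{FGL22}, we consider only mechanisms that have an equilibrium on every instance. In that paper, a message is a vector in $\mathbb{R}^n_{\geq 0}$, and the mechanism may be an arbitrary function of these vectors. The format is immaterial for our purposes.

\begin{lemma}\label{lem:format}
Suppose that the message sets of a mechanism have at most the cardinality of the continuum. Then there is a mechanism with message sets $\mathbb{R}^n_{\geq 0}$ that has the same equilibrium assignments and payments on every instance.
\end{lemma}

\begin{proof}
For every machine, fix a map from $\mathbb{R}^n_{\geq 0}$ onto its message set. Apply these maps and run the given mechanism. Since the maps are onto, a machine has the same deviations as before. Hence, a profile is an equilibrium if and only if its image is.
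\end{proof}

The next statement is a special case of the equilibrium monotonicity lemma of \cite{FGL22}, which is in turn a form of Maskin monotonicity \cite{M99}. It holds for arbitrary message sets.

\begin{lemma}\label{lem:mono}
Consider an equilibrium with assignment $N$. It remains an equilibrium if we decrease some of the processing times $w_{u,j}$ with $u\in N_j$.
\end{lemma}

\begin{proof}
The utility of machine $j$ at the equilibrium grows by the total decrease of its processing times. Its utility after any deviation grows by at most this amount.
\end{proof}

We allow the {\em social cost} of $N$ to be $\norm{L(N)}$ for any monotone norm, meaning that $\norm{x}\leq\norm{x'}$ whenever $|x_j|\leq |x'_j|$ for all $j$. We assume that every coordinate unit vector has norm $1$. This only fixes the unit in which the times and payments of each machine are measured. The price of anarchy and stability are defined with respect to the social cost, and the makespan corresponds to $\norm{\cdot}_\infty$. For $y\geq 0$, the dual norm is $\norm{y}_*=\max\{y\cdot x: x\geq 0,\ \norm{x}\leq 1\}$. The following facts are standard.

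\begin{lemma}\label{lem:norm}
For $x,y\geq 0$, it holds that $\norm{x}\leq\sum_j x_j$ and $y\cdot x\leq\norm{y}_*\norm{x}$. For every $x\geq 0$, there is $y\geq 0$ with $\norm{y}_*\leq 1$ and $y\cdot x=\norm{x}$.
\end{lemma}

Let $\one$ be the all-ones vector, and let the maximum of two vectors be taken coordinatewise. We call a pair of real numbers $\alpha,\beta\geq 1$ {\em admissible} if
\begin{equation}\label{eq:adm}
\Bigl\Vert\max\Bigl\{\one,\frac{\alpha}{\beta}\,y\Bigr\}\Bigr\Vert_*\leq\alpha\qquad\mbox{for every $y\geq 0$ with $\norm{y}_*\leq 1$.}
\end{equation}
These will turn out to be the achievable pairs. For $p$-norms, the condition is explicit.

\begin{lemma}\label{lem:lp}
Let the social cost be the $p$-norm with $1<p\leq\infty$, and let $1/p+1/p'=1$. Then $(\alpha,\beta)$ is admissible if and only if $\alpha^{p'}\geq m$ and $\beta^{-p'}+(m-1)\alpha^{-p'}\leq 1$.
\end{lemma}

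\begin{proof}
The dual norm is the $p'$-norm. Set $z_j=y_j^{p'}$ and $c=(\alpha/\beta)^{p'}$. Then (\ref{eq:adm}) says that $\sum_j\max\{1,cz_j\}\leq\alpha^{p'}$ for all $z\geq 0$ with $\sum_j z_j\leq 1$. The left-hand side is convex in $z$, so its maximum is attained at a vertex and equals $m-1+\max\{1,c\}$. Thus, (\ref{eq:adm}) is equivalent to the two inequalities $m\leq\alpha^{p'}$ and $m-1+c\leq\alpha^{p'}$.
\end{proof}

\section{A broad class of mechanisms}\label{sec:broad}
The class \Quote\ has one member for every norm and every $\alpha\geq\norm{\one}_*$. Its definition uses the non-empty compact set of {\em weight vectors}
\[
\Lambda=\{\lambda\in\mathbb{R}^m:\lambda\geq\one,\ \norm{\lambda}_*\leq\alpha\}
\]
and the {\em potential}
\[
\Phi(x)=\max_{\lambda\in\Lambda}\ \lambda\cdot x\qquad\mbox{for $x\geq 0$.}
\]
For the makespan, $\Lambda$ consists of the vectors $\lambda\geq\one$ with $\sum_j\lambda_j\leq\alpha$, and $\Phi$ is the function (\ref{eq:blend}). The name reflects the role of $\Phi$, whose minimizer will be an equilibrium; we do not claim that the induced games are potential games. We first relate $\Phi$ to the social cost.

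\begin{lemma}\label{lem:close}
If $(\alpha,\beta)$ is admissible, then $\alpha\geq\norm{\one}_*$ and, for every $x\geq 0$,
\[
\frac{\alpha}{\beta}\norm{x}\leq\Phi(x)\leq\alpha\norm{x}.
\]
\end{lemma}

\begin{proof}
The first claim is (\ref{eq:adm}) for $y=0$. The upper bound on $\Phi(x)$ follows from Lemma \ref{lem:norm}. For the lower bound, take $y\geq 0$ with $\norm{y}_*\leq 1$ and $y\cdot x=\norm{x}$. By (\ref{eq:adm}), the vector $\lambda=\max\{\one,\frac{\alpha}{\beta}y\}$ belongs to $\Lambda$, and $\lambda\cdot x\geq\frac{\alpha}{\beta}\norm{x}$.
\end{proof}

To define the mechanism, arrange the machines on a cycle. Every machine $j$ {\em quotes} a price $q_{u,j+1}\geq 0$ for each job $u$ to its successor $j+1$. In addition, it may place an {\em order}, which consists of a limit price $b_{u,j}\geq 0$ for each job and a fee $f_j\in(0,1]$. We set $f_j=0$ if it places no order. The jobs are assigned as follows, with ties broken by fixed rules.
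\begin{itemize}
\item If there are no orders, the mechanism selects an assignment $N$ that minimizes $\Phi(L^q(N))$.
\item Otherwise, among the machines that placed an order, the machine $j$ with the smallest fee receives exactly the jobs $u$ with $q_{u,j}>b_{u,j}$. The other jobs go to machine $j+1$.
\end{itemize}
In both cases, each machine $j$ is paid $1-f_j+L^q_j(N_j)$. The constant $1$ only serves to keep the payments non-negative.

\begin{lemma}\label{lem:quote-eq}
A profile with quotes $q$ and assignment $N$ is an equilibrium if and only if it contains no orders and, for every machine $j$,
\begin{equation}\label{eq:demand}
w_{u,j}\leq q_{u,j}\ \mbox{ for $u\in N_j$}\qquad\mbox{and}\qquad w_{u,j}\geq q_{u,j}\ \mbox{ for $u\notin N_j$.}
\end{equation}
\end{lemma}

\begin{proof}
The utility of machine $j$ is $1-f_j+\sum_{u\in N_j}(q_{u,j}-w_{u,j})$. This is at most
\[
V_j=1+\sum_u\max\{0,q_{u,j}-w_{u,j}\},
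\]
with equality exactly when $f_j=0$ and (\ref{eq:demand}) holds for $j$. The value $V_j$ does not depend on the message of $j$. Moreover, machine $j$ obtains utility $V_j-f$ by placing an order with limit prices $b_{u,j}=w_{u,j}$ and any fee $f$ that is smaller than the fees of all other orders. Since $f$ can be arbitrarily small, machine $j$ has no profitable deviation if and only if its utility equals $V_j$.
\end{proof}

The quotes at an equilibrium need not be the true processing times. The next lemma shows that the damage is limited because every weight in $\Lambda$ is at least $1$.

\begin{lemma}\label{lem:quote-poa}
Let $N$ be the assignment of an equilibrium and let $N^*$ be any assignment. Then $\norm{L(N)}\leq\alpha\norm{L(N^*)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quote-eq}, there are no orders, so $N$ minimizes $\Phi(L^q(\cdot))$. Choose $\lambda\in\Lambda$ with $\Phi(L^q(N^*))=\lambda\cdot L^q(N^*)$. Then
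\begin{equation}\label{eq:quoted}
\lambda\cdot L^q(N)\leq\Phi(L^q(N))\leq\Phi(L^q(N^*))=\lambda\cdot L^q(N^*).
\end{equation}
Applying (\ref{eq:demand}) to the jobs in $N_j\setminus N^*_j$ and in $N^*_j\setminus N_j$, we get
\[
L_j(N_j)-L_j(N^*_j)\leq L^q_j(N_j)-L^q_j(N^*_j).
\]
We multiply by $\lambda_j$, sum over $j$, and use (\ref{eq:quoted}) to obtain $\lambda\cdot L(N)\leq\lambda\cdot L(N^*)$. Hence,
\[
\norm{L(N)}\leq\sum_jL_j(N_j)\leq\lambda\cdot L(N)\leq\lambda\cdot L(N^*)\leq\alpha\norm{L(N^*)},
\]
where the first and last inequalities are due to Lemma \ref{lem:norm}.
\end{proof}

\begin{theorem}\label{thm:quote}
If $(\alpha,\beta)$ is admissible, then \Quote\ with parameter $\alpha$ has an equilibrium on every instance, price of anarchy at most $\alpha$, and price of stability at most $\beta$.
\end{theorem}

\begin{proof}
The profile with $q=w$ and no orders is an equilibrium by Lemma \ref{lem:quote-eq}. Its assignment $N$ minimizes $\Phi(L(\cdot))$. If $N^*$ is an optimal assignment, Lemma \ref{lem:close} gives
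\[
\frac{\alpha}{\beta}\norm{L(N)}\leq\Phi(L(N))\leq\Phi(L(N^*))\leq\alpha\norm{L(N^*)},
\]
which is the bound on the price of stability. The bound on the price of anarchy is Lemma \ref{lem:quote-poa}.
\end{proof}

\section{The mechanism \Margin}\label{sec:margin}
In this section and the next one, the social cost is the makespan and $\alpha>m$. Recall that $\Lambda$ is then the set of vectors $\lambda\geq\one$ with $\sum_k\lambda_k\leq\alpha$. Mechanism \Quote\ has to solve a hard optimization problem, and it relies on fees that no machine ever wants to pay. Mechanism \Margin\ avoids both by letting the machines announce the weight vector themselves.

Every machine $j$ submits a bid $s_{u,j}\geq 0$ for each job $u$, and a single vector $\lambda^j\in\Lambda$. For each job $u$, the mechanism sorts the machines by non-decreasing bid, breaking ties by index. Let $i$ be the first machine and $\ell$ the second. Machine $i$ receives the job and is paid
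\begin{equation}\label{eq:pay}
\min\left\{s_{u,i},\ \frac{s_{u,\ell}}{\lambda^\ell_i}\right\}
\end{equation}
for it. There are no other payments. Observe that the vector announced by a machine never enters its own payment.

If all announced weights were fixed to $\gamma$, the rule would be $\SP_\gamma$, up to the unit in which bids are expressed. The gain comes from constraining only the sum of the weights. For example, a machine that is fast for all jobs can be given a large weight while the others keep weights close to $1$.

The equilibria of \Margin\ are described by the next two lemmas.

\begin{lemma}\label{lem:necessary}
At any equilibrium, if machine $i$ receives job $u$, then $w_{u,i}\leq\lambda^i_k\,w_{u,k}$ for every machine $k$.
\end{lemma}

\begin{proof}
A change of a bid for $u$ affects neither the assignment of the other jobs nor the payments for them. Machine $i$ can get rid of $u$ by bidding more than everyone else. Hence, $w_{u,i}$ is at most the payment (\ref{eq:pay}), and so $w_{u,i}\leq s_{u,i}$. The claim is immediate if $s_{u,i}=0$ or $k=i$. Otherwise, machine $k$ can bid any $s<s_{u,i}$. It then receives $u$, machine $i$ becomes second, and the payment is $\min\{s,s_{u,i}/\lambda^i_k\}$. This deviation is not profitable. Letting $s$ tend to $s_{u,i}$ and using $\lambda^i_k\geq 1$, we get $w_{u,k}\geq s_{u,i}/\lambda^i_k\geq w_{u,i}/\lambda^i_k$.
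\end{proof}

We say that a vector $\lambda$ {\em supports} an assignment $N$ if $w_{u,i}\leq\lambda_kw_{u,k}$ for all machines $i,k$ and all jobs $u\in N_i$.

\begin{lemma}\label{lem:sufficient}
Suppose that $N$ is supported by a vector $\lambda\geq\one$ with $\sum_k\lambda_k<\alpha$. Then \Margin\ has an equilibrium with load vector $L(N)$.
\end{lemma}

\begin{proof}
Increase all entries of $\lambda$ slightly, so that they exceed $1$ and $\lambda$ is still in $\Lambda$. It still supports $N$. All machines announce this vector. For a job $u\in N_i$, let
\[
P_u=\min_{k\neq i}\lambda_kw_{u,k}.
\]
Notice that $P_u\geq w_{u,i}$. The {\em profit} of a machine from $u$ is its payment for $u$ minus its processing time if it receives $u$, and zero otherwise. We choose the bids so that no deviation increases the profit of the deviating machine from any job.

If $P_u>0$, machine $i$ bids $P_u$ and all other machines bid $\lambda_iP_u>P_u$. Machine $i$ receives $u$, is paid $P_u$, and has non-negative profit. Whatever message it sends, its payment for $u$ is at most $\lambda_iP_u/\lambda_i=P_u$. If a machine $k\neq i$ deviates and receives $u$, then $i$ is second, and $k$ is paid at most $P_u/\lambda_k\leq w_{u,k}$.

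If $P_u=0$, then $w_{u,i}=0$ and $w_{u,k}=0$ for some $k\neq i$. These two machines bid $0$ and all others bid $1$. The job adds nothing to any load, and all profits from it are zero. After a deviation by a single machine, the lowest bid is still $0$, so nothing is paid for $u$.
\end{proof}

\section{Bounding the price of anarchy and stability}\label{sec:anal}
To bound the price of stability of \Margin, we need an assignment of small makespan that is supported by small weights. As in the usual potential method \cite{ADK+08,CF16}, we start from an optimal assignment and improve it until it becomes stable. A machine always takes the job for which its advantage is largest, as in market-based allocation algorithms (see, e.g., \cite{BKV18}), and we also allow trades along cycles \cite{SS74}. The quantity that decreases is one of the linear pieces $\lambda\cdot L$ of the potential, with $\lambda$ chosen in hindsight.

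\begin{lemma}\label{lem:process}
Let $\beta=\frac{\alpha}{\alpha-m+1}$ and let $N^0$ be any assignment. There is an assignment $N$ with $\norm{L(N)}_\infty\leq\beta\norm{L(N^0)}_\infty$ that is supported by a vector $\lambda\geq\one$ with $\sum_k\lambda_k<\alpha$.
\end{lemma}

\begin{proof}
A job with processing time zero on some machine can be placed there and ignored, because it adds no load and meets the support condition for every $\lambda$. If no other jobs exist, we take $\lambda=\one$. So, assume that all processing times are positive, and scale them so that $N^0$ has makespan $1$.

For the current assignment, let $c_u$ be the processing time of job $u$ on the machine that holds it, and let
\[
\lambda_k=\max\left\{1,\ \max_u\frac{c_u}{w_{u,k}}\right\}.
\]
By definition, $\lambda$ supports the current assignment. Call machine $k$ {\em keen} if $\lambda_k>1$. The {\em target} $u_k$ of a keen machine is the first job with $c_{u_k}=\lambda_kw_{u_k,k}$. It is held by a machine $h(k)\neq k$. We use two kinds of moves.
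\begin{itemize}
\item In a {\em single move}, a keen machine takes its target.
\item In a {\em cyclic move}, all machines on a cycle $k,h(k),h(h(k)),\ldots,k$ of keen machines take their targets simultaneously. These targets are distinct, since they are held by distinct machines.
\end{itemize}
A move is {\em allowed} if all loads are at most $\beta$ after it. Starting from $N^0$, we perform allowed moves as long as there is one.

Whenever a job $u$ is moved, $c_u$ strictly decreases. Hence, each job is moved at most $m-1$ times and the process terminates. It also follows that $c_u\leq 1$ at all times and that no $\lambda_k$ ever increases. From now on, $N$ is the final assignment, $L_k=L_k(N_k)$, and the symbols $\lambda$, $c_u$, $u_k$, and $h$ refer to $N$. The makespan of $N$ is at most $\beta$, so it remains to bound $\sum_k\lambda_k$.

Suppose that, at some step, job $u$ was moved from machine $i$ to machine $k$. The weight of $k$ at that step was $w_{u,i}/w_{u,k}$, and it was at least the final weight $\lambda_k$. Therefore, $\lambda_kw_{u,k}\leq w_{u,i}\leq\lambda_iw_{u,i}$. This means that no move increased the inner product of the load vector with the final vector $\lambda$, and so
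\begin{equation}\label{eq:hindsight}
\sum_k\lambda_kL_k\leq\lambda\cdot L(N^0)\leq\sum_k\lambda_k.
\end{equation}

Let $K$ be the set of keen machines. If $K$ is empty, then $\sum_k\lambda_k=m<\alpha$ and we are done. Otherwise, define
\[
r_k=\left\{\begin{array}{ll}\lambda_k(\beta-L_k)&\mbox{if $k\in K$,}\\ 1-L_k&\mbox{otherwise.}\end{array}\right.
\]
Since $\lambda_k=1$ outside $K$, inequality (\ref{eq:hindsight}) yields
\begin{equation}\label{eq:sum-r}
\sum_kr_k=(\beta-1)\sum_{k\in K}\lambda_k+\sum_k\lambda_k(1-L_k)\geq(\beta-1)\sum_{k\in K}\lambda_k.
\end{equation}
For $k\in K$, the single move of $k$ is not allowed, so $L_k+c_{u_k}/\lambda_k>\beta$. That is,
\begin{equation}\label{eq:single}
r_k<c_{u_k}\leq 1\qquad\mbox{for $k\in K$.}
\end{equation}
In particular, $r_k\leq 1$ for every machine.

We claim that there is a machine $k\in K$ such that $i=h(k)$ satisfies
\begin{equation}\label{eq:pair}
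r_i\leq 1-c_{u_k}.
\end{equation}
If $h(k)\notin K$ for some $k\in K$, this holds because $i$ holds $u_k$ and hence $L_i\geq c_{u_k}$. Otherwise, $h$ maps $K$ into itself and has a cycle. The corresponding cyclic move is not allowed, so it would overload some machine $i$ of the cycle. Let $k$ be the machine of the cycle with $h(k)=i$. In the move, $i$ loses $u_k$ and gains $u_i$. Thus, $L_i-c_{u_k}+c_{u_i}/\lambda_i>\beta$, which gives
\[
r_i<c_{u_i}-\lambda_ic_{u_k}\leq 1-c_{u_k}.
\]
This proves the claim.

By (\ref{eq:single}) and (\ref{eq:pair}), the two distinct machines $k$ and $i$ satisfy $r_k+r_i<1$. Each of the other $m-2$ machines contributes at most $1$, so the left-hand side of (\ref{eq:sum-r}) is smaller than $m-1$. Since $\beta-1=\frac{m-1}{\alpha-m+1}$, we obtain $\sum_{k\in K}\lambda_k<\alpha-m+1$. At most $m-1$ machines lie outside $K$, and each has weight $1$. Hence, $\sum_k\lambda_k<\alpha$.
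\end{proof}

The two bounds now follow by comparing with an optimal assignment.

\begin{theorem}\label{thm:margin}
For every $\alpha>m$, \Margin\ has an equilibrium on every instance, price of anarchy at most $\alpha$, and price of stability at most $\frac{\alpha}{\alpha-m+1}$.
\end{theorem}

\begin{proof}
Let $N^*$ have optimal makespan. If $N$ is the assignment of an equilibrium, Lemma \ref{lem:necessary} gives, for every machine $i$,
\[
L_i(N_i)=\sum_k\sum_{u\in N_i\cap N^*_k}w_{u,i}\leq\sum_k\lambda^i_k\,L_k(N^*_k)\leq\alpha\norm{L(N^*)}_\infty.
\]
This is the bound on the price of anarchy. For the other two claims, apply Lemma \ref{lem:process} with $N^0=N^*$, and then apply Lemma \ref{lem:sufficient} to the resulting assignment.
\end{proof}

The proof of Lemma \ref{lem:process} makes at most $n(m-1)$ moves, and each is easy to find. We can therefore start it from the polynomial-time $2$-approximation of Lenstra et al.~\cite{LST90}.

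\begin{corollary}
For rational $\alpha>m$ and rational processing times, an equilibrium of \Margin\ with makespan at most $\frac{2\alpha}{\alpha-m+1}$ times the optimum can be computed in polynomial time.
\end{corollary}

\section{A matching lower bound}\label{sec:lower}
We return to an arbitrary monotone norm and to mechanisms with arbitrary message sets. The hard instances consist of many identical jobs. For a vector $\lambda\geq\one$, let $I_n(\lambda)$ be the instance with $n$ jobs in which $w_{u,j}=1/\lambda_j$ for all $u$ and $j$. Thus, $\lambda_j$ is the speed of machine $j$.

\begin{lemma}\label{lem:spread}
Let $D=\norm{\lambda}_*$. Any $t$ jobs of $I_n(\lambda)$ can be assigned with social cost at most $t/D+m$.
\end{lemma}

\begin{proof}
Take $z\geq 0$ with $\norm{z}\leq 1$ and $\lambda\cdot z=D$. The numbers $\lceil t\lambda_jz_j/D\rceil$ sum to at least $t$, so we can assign the jobs with at most this many on each machine $j$. The load of $j$ is then at most $tz_j/D+1$. The social cost is at most $t/D+\norm{\one}\leq t/D+m$.
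\end{proof}

The next lemma shows that a bound on the price of anarchy keeps the slowest machines almost idle at every equilibrium. Zeroing out the jobs of the other machines is the device used in \cite{FGL22} for their lower bound of $m$.

\begin{lemma}\label{lem:idle}
Consider a mechanism with price of anarchy at most $\alpha$, and a vector $\lambda\geq\one$ with $D=\norm{\lambda}_*>\alpha$. At every equilibrium for $I_n(\lambda)$, each machine $j$ with $\lambda_j=1$ receives at most $H=\frac{\alpha mD}{D-\alpha}$ jobs.
\end{lemma}

\begin{proof}
Let $N$ be the assignment of the equilibrium and let $t=|N_j|\geq 1$. For every machine $k\neq j$ and every job $u\in N_k$, reduce $w_{u,k}$ to zero. By Lemma \ref{lem:mono}, the profile is still an equilibrium. Machine $j$ has load $t$ and all other loads are zero, so its social cost is $t$. The optimal social cost of the new instance is at most $t/D+m$, because we can leave the jobs outside $N_j$ where they are and apply Lemma \ref{lem:spread} to the rest. Hence, $t\leq\alpha(t/D+m)$, which is equivalent to $t\leq H$.
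\end{proof}

Since $H$ does not depend on $n$, the fast machines must do nearly all the work when $n$ is large. This yields the characterization.

\begin{theorem}\label{thm:main}
For every monotone norm and all $\alpha,\beta\geq 1$, there is a mechanism with price of anarchy at most $\alpha$ and price of stability at most $\beta$ if and only if $(\alpha,\beta)$ is admissible. This also holds when messages are restricted to vectors in $\mathbb{R}^n_{\geq 0}$. For the makespan, the condition is
\[
\alpha\geq m\qquad\mbox{and}\qquad\frac1\beta+\frac{m-1}{\alpha}\leq 1.
\]
\end{theorem}

\begin{proof}
Admissible pairs are achievable by Theorem \ref{thm:quote} and Lemma \ref{lem:format}. The form of the condition for the makespan is the case $p=\infty$ of Lemma \ref{lem:lp}.

Now suppose that $(\alpha,\beta)$ is not admissible, and consider a mechanism with price of anarchy at most $\alpha$. There is $y\geq 0$ with $\norm{y}_*\leq 1$ such that $\lambda=\max\{\one,\frac{\alpha}{\beta}y\}$ satisfies $D=\norm{\lambda}_*>\alpha$. Let $N$ be the assignment of any equilibrium for $I_n(\lambda)$. By Lemma \ref{lem:idle}, the machines with $\lambda_j>1$ hold at least $n-mH$ jobs in total. Each of these machines has $y_j=\beta\lambda_j/\alpha$ and load $|N_j|/\lambda_j$. Using Lemma \ref{lem:norm}, we get
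\[
\norm{L(N)}\geq y\cdot L(N)\geq\frac{\beta}{\alpha}\sum_{j:\lambda_j>1}|N_j|\geq\frac{\beta}{\alpha}(n-mH).
\]
The optimal social cost is at most $n/D+m$ by Lemma \ref{lem:spread}. As $n$ grows, the ratio of these two bounds tends to $\beta D/\alpha>\beta$. Hence, the price of stability of the mechanism exceeds $\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK+08}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden. The price of stability for network design with fair cost allocation. {\em SIAM Journal on Computing}, 38(4):1602--1623, 2008.

\bibitem{BKV18}
S.~Barman, S.~K.~Krishnamurthy, and R.~Vaish. Finding fair and efficient allocations. In {\em Proceedings of the ACM Conference on Economics and Computation (EC)}, 2018.

\bibitem{CF16}
I.~Caragiannis and A.~Fanelli. An almost ideal coordination mechanism for unrelated machine scheduling. arXiv:1605.04674, 2016.

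\bibitem{CKK23}
G.~Christodoulou, E.~Koutsoupias, and A.~Kov\'acs. A proof of the Nisan--Ronen conjecture. In {\em Proceedings of the 55th ACM Symposium on Theory of Computing (STOC)}, 2023.

\bibitem{FGL22}
A.~Filos-Ratsikas, Y.~Giannakopoulos, and P.~Lazos. The Pareto frontier of inefficiency in mechanism design. {\em Mathematics of Operations Research}, 47(2), 2022. arXiv:1809.03454.

\bibitem{GKK16}
Y.~Giannakopoulos, E.~Koutsoupias, and M.~Kyropoulou. The anarchy of scheduling without money. arXiv:1607.03688, 2016.

\bibitem{LST90}
J.~K.~Lenstra, D.~B.~Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. {\em Mathematical Programming}, 46:259--271, 1990.

\bibitem{M99}
E.~Maskin. Nash equilibrium and welfare optimality. {\em Review of Economic Studies}, 66(1):23--38, 1999.

\bibitem{NR01}
N.~Nisan and A.~Ronen. Algorithmic mechanism design. {\em Games and Economic Behavior}, 35:166--196, 2001.

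\bibitem{RPM19}
V.~Ramaswamy, D.~Paccagnan, and J.~R.~Marden. Multiagent maximum coverage problems: The trade-off between anarchy and stability. In {\em Proceedings of the European Control Conference (ECC)}, 2019.

\bibitem{SS74}
L.~Shapley and H.~Scarf. On cores and indivisibility. {\em Journal of Mathematical Economics}, 1(1):23--37, 1974.

\bibitem{W81}
M.~Walker. A simple incentive compatible scheme for attaining Lindahl allocations. {\em Econometrica}, 49(1):65--71, 1981.

\end{thebibliography}

\end{document}
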